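\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1.}\enspace\ignorespaces}

\title[Normal abelian subgroups by a dimension count]
      {Normal abelian subgroups of order \(p^6\)\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For \(p\ge5\) and \(n\le6\), every finite \(p\)-group with an abelian
subgroup of order \(p^n\) has a normal one, and the same holds for
elementary abelian subgroups. The case \(p=5\), \(n=6\) is a recent
theorem of Gong, Chen and Li. We give a short self-contained proof that
treats all these cases together. A chain of four subgroups and the
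Jacobi identity reduce the problem to class two. There, Lagrange
interpolation produces \(p\) invariant subspaces whose dimensions have
a known sum, and in a counterexample they would be too small to reach it.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite \(p\)-group has an abelian subgroup of order
\(p^n\). Can such a subgroup be found among the normal subgroups?
Glauberman's Problem~21.51 in the \emph{Kourovka Notebook} \cite{KN}
asks for the values of \(n\) for which the answer is always yes, and
asks the same about elementary abelian subgroups.

Both answers are positive when \(p\) is odd and \(n\le5\), by work of
Konvisser and Jonah \cite{KJ}. Alperin and Glauberman \cite{AG} obtained
invariant abelian subgroups as limits of families of conjugates, and
Glauberman \cite{GlExist} later settled the range \(n<(p+2)/2\).

The answers are negative for \(p=5\), \(n=7\), by an example of
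Berkovich \cite[Theorem~14.4]{Ber}, and for \(p\ge7\),
\(n=(p+9)/2\), by examples of Glauberman \cite{Gl}. Gong, Chen and Li
\cite[Theorem~1.1]{GCL} recently closed the gap at \(p=5\) by showing
that both answers are positive for \(n=6\). Our purpose is to give a
simpler proof of their theorem. It applies without change to every
prime \(p\ge5\). In particular it includes \(p=7\), \(n=6\), which the
results above do not cover.

\begin{theorem}\label{thm:main}
Let \(p\ge5\) be a prime, let \(1\le n\le6\), and let \(P\) be a finite
\(p\)-group.
\begin{enumerate}
\item[\textup{(a)}] If some subgroup of \(P\) of order \(p^n\) is
abelian, then so is some normal subgroup of order \(p^n\).
\item[\textup{(b)}] If some subgroup of \(P\) of order \(p^n\) is
elementary abelian, then so is some normal subgroup of order \(p^n\).
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{GCL}}]\label{cor:range}
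Let \(n\ge1\). Each of the implications \textup{(a)} and \textup{(b)}
is valid for all finite \(5\)-groups if and only if \(n\le6\).
\end{corollary}

How can counting produce a normal subgroup? In class two, abelian
subgroups correspond to isotropic subspaces for the commutator map.
Take \(p\) conjugate isotropic subspaces of dimension \(r\), indexed by
\(\F\), and consider the vector polynomials whose value at \(i\) lies
in the \(i\)th subspace. Their leading coefficients form invariant
subspaces \(X_0\subseteq\dots\subseteq X_{p-1}\), one for each degree,
with dimensions adding up to \(pr\). Moreover \(X_k\) is orthogonal to
\(X_{p-1-k}\), so the middle space is isotropic. In a counterexample,
the dimensions in each of the other pairs add up to at most \(2r\).
This leaves at least \(r\) for the middle space, which therefore yields
the required subgroup after all.

\begin{proof}[Deduction of Corollary~\ref{cor:range}]
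Only \(n\ge7\) needs discussion. Berkovich's example
\cite[Theorem~14.4]{Ber} is a finite \(5\)-group \(G\) in which some
subgroup of order \(5^7\) is elementary abelian but no normal subgroup
of order \(5^7\) is abelian. Hence all its normal abelian subgroups
have order at most \(5^6\). The group \(G\times C_5^{\,n-7}\) has an
elementary abelian subgroup of order \(5^n\). Intersecting with \(G\)
shows that its normal abelian subgroups have order at most \(5^{n-1}\).
\end{proof}

Section~\ref{sec:minimal} derives the theorem from two propositions.
Section~\ref{sec:class} proves the first, a reduction to class two, and
Section~\ref{sec:isotropic} proves the second by the count just
described. Beyond basic group theory and linear algebra, the proof
uses only the Chevalley--Warning theorem, for a single quadratic form.

\subsection*{Relation to the earlier proof}
We keep several ideas of \cite{GCL}: the passage to \(p\) conjugate
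subgroups, the replacement of \(B\) by \(C_B(N)N\) (a device in the
tradition of Thompson), the symmetric coefficients obtained from the
Jacobi identity, and the use of the Pl\"ucker quadric in dimension
four. Taking leading coefficients of polynomial families is the idea
behind the limits of Alperin and Glauberman \cite{AG}.

There are two main savings. First, working inside a normal subgroup
from the start lets one chain of four subgroups determine all the
orders we need, whatever the class. This removes the separate bound on
the class in \cite[\S3]{GCL}. Second, the dimension count, together
with the degeneracy of alternating forms in odd dimension, replaces the
Jordan block calculations and the extremal argument on the Grassmannian
in \cite[\S4]{GCL}, as well as the appeal there to a counting theorem
of \cite{KJ}. In addition, the passage from elementary abelian to
abelian subgroups \cite[\S5]{GCL} becomes one paragraph.

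\subsection*{AI Declaration}
The arguments and text of this paper were produced by an AI system. No
step relies on machine computation.

\section{Conjugates in a minimal counterexample}\label{sec:minimal}

Fix \(p\), \(n\) and one part of Theorem~\ref{thm:main}. As in
\cite{GCL}, \emph{admissible} means abelian in part~(a) and elementary
abelian in part~(b). Subgroups of admissible groups are admissible, and
so are products of admissible subgroups that centralise one another.
Vector spaces are finite-dimensional over \(\F\). We often use the fact
that between two nested normal subgroups of a finite \(p\)-group there
are normal subgroups of all intermediate \(p\)-power orders. The same
holds for invariant subgroups of a finite abelian \(p\)-group on which
a finite \(p\)-group acts.

We prove a stronger statement: \emph{if \(Q\trianglelefteq P\) contains
an admissible subgroup of order \(p^n\), then \(Q\) contains one that
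is normal in \(P\).} Let \((P,Q)\) be a counterexample with
\(|P|+|Q|\) least. Then the following hold.
\begin{enumerate}
\item[(M1)] Every admissible subgroup of \(Q\) that is normal in \(P\)
has order less than \(p^n\).
\item[(M2)] If \(T<Q\) and \(T\trianglelefteq P\), then every
admissible subgroup of \(T\) has order less than \(p^n\).
\end{enumerate}

The given admissible subgroup is not normal in \(P\), so it lies in a
maximal subgroup \(M\) of \(P\). By (M2) we have \(Q\cap M=Q\). The
pair \((M,Q)\) is not a counterexample, so \(Q\) contains an admissible
subgroup \(B\trianglelefteq M\) of order \(p^n\). Choose
\(g\in P\setminus M\). Since \(g^p\in M\), we may define
\[
 B_i=B^{g^i}\quad(i\in\F),\qquad Z=\bigcap_{i}B_i .
\]
The \(B_i\) are normal in \(M\) and are permuted transitively by \(P\).
Their product is normal in \(P\), so it equals \(Q\) by (M2). Hence
\(Z\) is central in \(Q\). It is also admissible and normal in \(P\),
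and it contains every normal subgroup of \(P\) that lies in some \(B_i\).

\begin{lemma}\label{lem:replace}
Let \(N\trianglelefteq P\) be admissible, with \(Z<N\le Q\). Then
\(|B_i:C_{B_i}(N)|\ge p^2\) for all \(i\). If \(|N:Z|=p\), then
\([N,Q]\) is a subgroup of \(Z\) of order at least \(p^2\).
\end{lemma}

\begin{proof}
By conjugacy it suffices to consider \(B\). As \(N\not\le B\), the
admissible group \(A=C_B(N)N\) has order at least \(p\,|C_B(N)|\). If
\(|B:C_B(N)|=p\), then \(|A|\ge p^n\) and \(A\le C_Q(N)<Q\), against
(M2). If \(C_B(N)=B\), then \(|A|\ge p^{n+1}\), and (M2) fails for any
\(T\trianglelefteq P\) of index \(p\) in \(Q\). This proves the first
claim. If \(|N:Z|=p\), then \(N/Z\) is central in \(P/Z\). For
\(y\in N\setminus Z\), the map \(b\mapsto[y,b]\) is then a homomorphism
\(B\to Z\) with kernel \(C_B(N)\), which gives the second claim.
\end{proof}

A subspace \(U\) is \emph{isotropic} for a bilinear map \(\beta\) if
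\(\beta(U,U)=0\). The first proposition below concerns our
counterexample, and the second is independent of it.

\begin{proposition}\label{prop:class}
We have \(Q'\le Z\).
\end{proposition}

\begin{proposition}\label{prop:isotropic}
Let \(p\) be odd, let a finite \(p\)-group \(H\) act linearly on vector
spaces \(V\) and \(W\), and let \(\beta:V\times V\to W\) be bilinear,
alternating and \(H\)-equivariant. Let \(r\ge1\) satisfy
\(r+\dim W\le6\). If \(V\) has an isotropic subspace of dimension
\(r\), then it has an \(H\)-invariant one.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:class}, the group \(V=Q/Z\) is abelian. With
\(V\) and \(Z\) written additively, commutation defines an alternating,
biadditive, \(P\)-equivariant map \(\beta:V\times V\to Z\). Write
\(V[p]\) and \(Z[p]\) for the subgroups of elements killed by \(p\).

\proofstep{The quotient is a vector space}
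We claim that \(pV=0\). In part~(b) this holds because the \(B_i\)
generate \(Q\). In part~(a), suppose that \(pV\ne0\), and let \(y=pv\)
generate a \(P\)-invariant subgroup of order \(p\) in \(pV\). The
inverse image of \(\langle y\rangle\) in \(Q\) is abelian, so
\(|\beta(y,V)|\ge p^2\) by Lemma~\ref{lem:replace}. Since
\(\beta(y,V)\) lies in both \(pZ\) and \(Z[p]\), we get
\[
 |Z|=|pZ|\,|Z[p]|\ge p^4 .
\]
By (M1) the group \(Q\) is not abelian, so \(V\) is not cyclic. Thus
\(V[p]\) contains a \(P\)-invariant subgroup \(\langle y,u\rangle\) of
order \(p^2\). Its inverse image has order at least \(p^6\), and is
abelian because \(\beta(y,u)=\beta(v,pu)=0\). This contradicts (M1).

\proofstep{The normal subgroup}
Now \(V\) is a vector space and \(\beta\) takes values in \(W=Z[p]\).
The subspace \(B/Z\) is isotropic and, by (M1), nonzero. Its dimension
\(r\) satisfies \(r+\dim W\le n\le6\). Proposition~\ref{prop:isotropic}
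gives a \(P\)-invariant isotropic subspace of dimension \(r\). Its
inverse image in \(Q\) is abelian, normal in \(P\), and of order
\(p^n\). In part~(b) it is elementary abelian: the \(B_i\) generate
\(Q\), and
\[
 (ab)^p=a^pb^p[b,a]^{p(p-1)/2}=a^pb^p\qquad(a,b\in Q),
\]
so \(Q\) has exponent \(p\). In both parts this contradicts (M1).
\end{proof}

\section{Reducing the normal closure to class two}\label{sec:class}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Suppose that \(Q'\not\le Z\). The \(B_s\) are abelian and generate
\(Q\), so we can fix \(i\ne j\) with \([B_i,B_j]\not\le Z\).

\proofstep{A chain of four subgroups}
Let \(Y/Z\) be the centre of \(Q/Z\). Then \([Y,Q,Q]=1\), so
\([Y,Q']=1\) by the three subgroups lemma. Put
\[
 D=Z\prod_{s}(B_s\cap Q'\cap Y),\qquad U_s=B_s\cap D .
\]
The factors of \(D\) are admissible, centralise one another, and are
permuted by \(P\). Thus \(D\) is admissible and normal in \(P\). Since
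\(D\le Y\), we have \([D,Q]\le Z\) and \([D,Q']=1\).

The image of \([B_i,B_j]\) in \(Q/Z\) is a nontrivial normal subgroup,
so \([B_i,B_j]\) contains an element of \(Y\setminus Z\). This element
lies in \(B_i\cap B_j\cap Q'\), hence in \(U_i\cap U_j\). In particular
\(U_i>Z\), so \(U_i\) is not normal in \(P\). Its normaliser is
therefore \(M\), and its \(p\) conjugates \(U_s\) are distinct. We
obtain a strictly increasing chain
\[
 Z<U_i\cap U_j<U_i<D .
\]
Lemma~\ref{lem:replace}, applied to a subgroup \(N\trianglelefteq P\)
with \(Z<N\le D\) and \(|N:Z|=p\), gives \(|Z|\ge p^2\). On the other
hand \(|D|\le p^{n-1}\le p^5\) by (M1). Hence
\[
 n=6,\qquad |Z|=p^2,\qquad |U_s|=p^4,\qquad |D|=p^5 .
\]
Lemma~\ref{lem:replace} with \(N=D\) now shows that
\(C_{B_s}(D)=U_s\). Each \([B_s,B_t]\) lies in \(B_s\) and centralises
\(D\), so it lies in \(U_s\). Thus \(Q'\le D\), and \(Q\) has class at
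most three.

\proofstep{The Jacobi identity}
For each \(s\) choose a homomorphism \(\ell_s:D\to\F\) with kernel
\(U_s\), and an element \(d_s\in D\) with \(\ell_s(d_s)=1\). The
\(U_s\) intersect in \(Z\). Hence \(D/Z\) is a vector space of
dimension three, on which the \(\ell_s\) are pairwise independent
linear forms.

Define a homomorphism \(\theta_s:B_s\to Z\) by \(\theta_s(x)=[d_s,x]\).
Its kernel is \(C_{B_s}(D)=U_s\), so it is onto. Its image has exponent
\(p\) because \(d_s^{\,p}\in U_s\). Thus \(Z\) is a vector space of
dimension two. In additive notation,
\([d,x]=\ell_s(d)\,\theta_s(x)\) for \(d\in D\) and \(x\in B_s\). The
identity \([x,y,z][y,z,x][z,x,y]=1\), valid in every group of class at
most three, becomes
\begin{equation}\label{eq:jacobi}
 \ell_u([x,y])\,\theta_u(z)+\ell_s([y,z])\,\theta_s(x)
 +\ell_t([z,x])\,\theta_t(y)=0
\end{equation}
for all \(s,t,u\in\F\) and all \(x\in B_s\), \(y\in B_t\), \(z\in B_u\).

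Choose \(x_i\in B_i\) and \(y_j\in B_j\) with \([x_i,y_j]\notin Z\),
and then \(k\) with \(\ell_k([x_i,y_j])\ne0\). Both \(\ell_i\) and
\(\ell_j\) vanish on this commutator, so \(\ell_i,\ell_j,\ell_k\) form
a basis of \((D/Z)^*\). Put \(e_1=\theta_i(x_i)\) and
\(e_2=\theta_j(y_j)\). By \eqref{eq:jacobi}, every value of the
surjection \(\theta_k\) lies in \(\langle e_1,e_2\rangle\). Hence
\(e_1,e_2\) form a basis of \(Z\). Extend our choice to elements
\(x_s,y_s\in B_s\) with \(\theta_s(x_s)=e_1\) and \(\theta_s(y_s)=e_2\)
for every \(s\), and put
\[
 F(s,t,u)=\ell_u([x_s,y_t]).
\]
The coefficient of \(e_1\) in \eqref{eq:jacobi} for \((x_s,y_t,x_u)\)
is \(F(s,t,u)-F(u,t,s)\). The coefficient of \(e_2\) for
\((x_s,y_t,y_u)\) is \(F(s,t,u)-F(s,u,t)\). Both are zero, so \(F\) is
symmetric in its three indices. Since each \(B_s\) is abelian, \(F\)
vanishes whenever two indices agree. By construction \(F(i,j,k)\ne0\).

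\proofstep{A fourth conjugate}
As \(p\ge5\), there is an index \(m\notin\{i,j,k\}\). Write
\(\ell_m=a\ell_i+b\ell_j+c\ell_k\), so that
\[
 F(s,t,m)=aF(s,t,i)+bF(s,t,j)+cF(s,t,k)
\]
for all \(s,t\). Using this relation and the symmetry of \(F\), we find
\[
 0=F(k,m,m)=aF(k,i,m)+bF(k,j,m)=2ab\,F(i,j,k).
\]
Hence \(ab=0\), and in the same way \(ac=bc=0\). Then \(\ell_m\) is a
multiple of one of \(\ell_i,\ell_j,\ell_k\), contrary to pairwise
independence.
\end{proof}

\section{Invariant isotropic subspaces}\label{sec:isotropic}

In this section \(H,V,W,\beta\) are as in
Proposition~\ref{prop:isotropic}, and invariance refers to \(H\). We
first show that a large space always has an invariant isotropic
subspace.

\begin{lemma}\label{lem:large}
If \(r\ge1\), \(r+\dim W\le6\) and \(\dim V>2r\), then \(V\) has an
invariant isotropic subspace of dimension \(r\).
\end{lemma}

\begin{proof}
Put \(w=\dim W\) and use induction on \(r\). If \(r=1\) or \(w=0\), any
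invariant subspace of dimension \(r\) will do. Otherwise pass to an
invariant subspace so that \(\dim V=2r+1\), and choose an invariant
hyperplane \(W_0\) of \(W\). Modulo \(W_0\), the map \(\beta\) is a
scalar alternating form on a space of odd dimension. Its radical is
therefore nonzero, and contains an invariant line \(\langle v\rangle\).
Since \(\beta(v,V)\subseteq W_0\), the space
\[
 \overline V=\ker\beta(v,-)\big/\langle v\rangle
\]
has dimension at least \(2r+1-w\). It inherits the action of \(H\) and
the map \(\beta\). By taking inverse images, it suffices to find an
invariant isotropic subspace of dimension \(r-1\) in \(\overline V\).

If \(w\le2\), then \(\dim\overline V>2(r-1)\) and induction applies. If
\(r=2\), then \(w\le4\), so \(\overline V\ne0\) and we take an
invariant line. The only other case is \(r=w=3\). Then \(\overline V\)
has an invariant subspace \(E\) of dimension four, and the kernel \(K\)
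of the map \(\bigwedge^2E\to W\) induced by \(\beta\) has dimension at
least three. Under the Pl\"ucker correspondence, the isotropic planes
in \(E\) are the lines in \(K\) on which the quadratic form
\(\omega\mapsto\omega\wedge\omega\in\bigwedge^4E\cong\F\) vanishes. Let
\(\nu\) be their number. The Chevalley--Warning theorem
\cite[Chapter~I, \S2]{Ser} states that the number of zeros in
\(\F^{\,d}\) of a polynomial in \(d\) variables of degree less than
\(d\) is divisible by \(p\). Hence \(p\) divides \(1+(p-1)\nu\). So
\(p\nmid\nu\), and \(H\) fixes one of these planes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isotropic}]
We use induction on \(|H|\), the case \(H=1\) being trivial. Let \(M\)
be a maximal subgroup of \(H\), and let \(g\in H\setminus M\). By
induction there is an \(M\)-invariant isotropic subspace \(U\) of
dimension \(r\). The subspaces \(U_i=g^iU\), for \(i\in\F\), are well
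defined, isotropic and \(M\)-invariant.

\proofstep{Leading coefficients}
For \(0\le k\le p-1\), let \(\mathcal P_k\) be the space of polynomials
\(f(t)\) with coefficients in \(V\) such that
\[
 \deg f\le k,\qquad f(i)\in U_i\quad\text{for all }i\in\F .
\]
Let \(X_k\subseteq V\) be the space of coefficients of \(t^k\) in
members of \(\mathcal P_k\), and put \(d_k=\dim X_k\). Multiplication
by \(t\) shows that \(X_0\subseteq X_1\subseteq\dots\subseteq X_{p-1}\).
Each \(\mathcal P_k\) is preserved by the action of \(M\) on
coefficients, and by the map \(f(t)\mapsto g\,f(t-1)\). The latter acts
as \(g\) on the coefficient of \(t^k\). Hence every \(X_k\) is
\(H\)-invariant.

We have \(X_k\cong\mathcal P_k/\mathcal P_{k-1}\), where
\(\mathcal P_{-1}=0\). By Lagrange interpolation, evaluation on \(\F\)
identifies \(\mathcal P_{p-1}\) with the direct product of the \(U_i\).
Therefore
\begin{equation}\label{eq:sum}
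 d_0+d_1+\dots+d_{p-1}=pr .
\end{equation}
If \(f\in\mathcal P_k\) and \(h\in\mathcal P_{p-1-k}\), then the
polynomial \(\beta(f(t),h(t))\) has degree at most \(p-1\). It vanishes
at all \(p\) points of \(\F\) because the \(U_i\) are isotropic, so it
is zero. Its coefficient of \(t^{p-1}\) gives
\begin{equation}\label{eq:orth}
 \beta(X_k,X_{p-1-k})=0 .
\end{equation}

\proofstep{The count}
Suppose that \(V\) has no invariant isotropic subspace of dimension
\(r\), and let \(0\le k\le(p-1)/2\). Then \(X_k\subseteq X_{p-1-k}\),
so \(X_k\) is isotropic by \eqref{eq:orth}. Hence \(d_k\le r-1\). By
\eqref{eq:orth} again, \(\beta\) induces an alternating map on
\(X_{p-1-k}/X_k\). This quotient has no invariant isotropic subspace of
dimension \(r-d_k\), since the inverse image of one would have
dimension \(r\). Lemma~\ref{lem:large} gives
\(d_{p-1-k}-d_k\le2(r-d_k)\), that is,
\[
 d_k+d_{p-1-k}\le2r .
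\]
Adding these inequalities for \(0\le k<(p-1)/2\), together with
\(d_{(p-1)/2}\le r-1\), we obtain
\[
 d_0+d_1+\dots+d_{p-1}\le(p-1)r+r-1<pr .
\]
This contradicts \eqref{eq:sum}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AG}
J.~L. Alperin and G. Glauberman,
Limits of abelian subgroups of finite \(p\)-groups,
\emph{J. Algebra} \textbf{203} (1998), 533--566.

\bibitem{Ber}
Y. Berkovich,
On subgroups and epimorphic images of finite \(p\)-groups,
\emph{J. Algebra} \textbf{248} (2002), 472--553.

\bibitem{GlExist}
G. Glauberman,
Existence of normal subgroups in finite \(p\)-groups,
\emph{J. Algebra} \textbf{319} (2008), 800--805.

\bibitem{Gl}
G. Glauberman,
A \(p\)-group with no normal large abelian subgroup,
in \emph{Character theory of finite groups}, Contemp. Math. \textbf{524},
Amer. Math. Soc., Providence, RI, 2010, 61--65.

\bibitem{GCL}
L. Gong, J. Chen and B. Li,
Normal abelian subgroups of order \(5^6\) in finite \(5\)-groups,
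preprint, 2026,
\href{https://arxiv.org/abs/2611.34205}{arXiv:2611.34205}.

\bibitem{KN}
E.~I. Khukhro and V.~D. Mazurov (eds.),
\emph{The Kourovka Notebook. Unsolved problems in group theory},
21st ed., Sobolev Institute of Mathematics, Novosibirsk, 2026.

\bibitem{KJ}
M. Konvisser and D. Jonah,
Counting abelian subgroups of \(p\)-groups. A projective approach,
\emph{J. Algebra} \textbf{34} (1975), 309--330.

\bibitem{Ser}
J.-P. Serre,
\emph{A course in arithmetic}, Grad. Texts in Math. \textbf{7},
Springer, New York, 1973.

\end{thebibliography}
\end{document}
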